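\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\lv}{\mathfrak l}
\newcommand{\rd}{\mathfrak r}\newcommand{\n}{\mathfrak n}\newcommand{\w}{\mathfrak w}
\newcommand{\au}{\mathfrak a}\newcommand{\s}{\mathfrak s}\newcommand{\su}{\mathfrak{su}}
\newcommand{\un}{\mathfrak u}\newcommand{\sll}{\mathfrak{sl}}\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\vp}{\varphi}\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ric}{Ric}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Alekseevskii problem for the Laplacian flow}
\numberwithin{equation}{section}

\title{The Alekseevskii problem for homogeneous Laplacian solitons}
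\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Expanding homogeneous Ricci solitons are diffeomorphic to $\RR^n$. We settle the corresponding question for the Laplacian flow of closed $G_2$-structures, by finding all simply connected homogeneous solitons that are not diffeomorphic to $\RR^7$. None is shrinking. The expanding ones are products of a line with a twistor space of the real hyperbolic $4$-space or of the complex hyperbolic plane. The steady ones form two explicit one-parameter families on $S^2\times\RR^5$.
\end{abstract}

\maketitle

\section{Introduction}

A closed $G_2$-structure $\vp$ on a manifold $M^7$ is a \emph{Laplacian soliton} if
\begin{equation}\label{sol}
\Delta\vp=\lambda\vp+\mathcal L_X\vp
\end{equation}
for some $\lambda\in\RR$ and some vector field $X$. It is \emph{expanding}, \emph{steady} or \emph{shrinking} according as $\lambda>0$, $\lambda=0$ or $\lambda<0$. Solitons give the self-similar solutions of Bryant's Laplacian flow $\dot\vp=\Delta\vp$ \cite{Br,LW}.

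We consider the homogeneous case, in which the automorphism group of $\vp$ is transitive. For the Ricci flow, every expanding homogeneous soliton is diffeomorphic to a Euclidean space. This follows from the Alekseevskii conjecture, proved by B\"ohm and Lafuente \cite{BL}, through the reduction in \cite{LL}. Lauret \cite{L1,L2} developed the parallel theory for the Laplacian flow, where solvable Lie groups carry solitons of all three types. This leads to the following question.

\begin{problem}
Must a simply connected homogeneous Laplacian soliton be diffeomorphic to $\RR^7$?
\end{problem}

We answer it for each sign of $\lambda$. Below, a \emph{twistor product} is a manifold $O\times\RR$ with $\vp=\omega\wedge dz+\operatorname{Re}\Psi$, where $O$ is $\mathrm{SO}_0(4,1)/\mathrm U(2)$ or $\mathrm{SU}(2,1)/T^2$, and $(\omega,\Psi)$ is an invariant $\mathrm{SU}(3)$-structure with $d\omega=d\operatorname{Re}\Psi=0$. These structures are described by Podest\`a and Raffero in \cite{PR1,PR2}.

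\begin{main}\label{T1}
A simply connected homogeneous expanding Laplacian soliton is diffeomorphic to $\RR^7$ or is a twistor product. In particular, it is diffeomorphic to $\RR^7$ if it has no Euclidean de Rham factor.
\end{main}

In contrast with the Ricci flow, the shrinking case has no exceptions.

\begin{main}\label{T2}
A simply connected homogeneous shrinking Laplacian soliton is diffeomorphic to $\RR^7$.
\end{main}

In the steady case the answer is negative, and the exceptions can be listed.

\begin{main}\label{T3}
Up to diffeomorphism and multiplication by a non-zero constant, the simply connected homogeneous steady Laplacian solitons not diffeomorphic to $\RR^7$ are the following structures on $S^2\times\RR^5$:
\begin{itemize}
\item[(i)] the forms \eqref{famB}, with $0<\kappa\le2$;
\item[(ii)] the forms \eqref{famC}, with $\mu>-1$.
\end{itemize}
\end{main}

Nothing is assumed about the transitive group or the vector field $X$. We do not classify the solitons on $\RR^7$.

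The closest earlier results are the following. Podest\`a and Raffero \cite{PR2} classified closed $G_2$-structures with a transitive reductive group, and we use their theorem. That their examples are solitons is a short observation, for which we claim no priority. Fino and Raffero classified the non-solvable Lie algebras with closed $G_2$-structures that are unimodular or have trivial Levi decomposition \cite{FR1}. They also found expanding solitons on non-solvable groups \cite{FR2}. The member $\kappa=2$ of family (i) belongs to the twistor ansatz used in \cite{CS,Ba}. As far as we know, the two families are otherwise new.

The proof starts from a transitive Lie algebra of least dimension. Its Levi decomposition leaves four non-reductive cases. In three of them the flow can be written down explicitly. The fourth is the group of similarities of $\RR^3$. There, three geometric quantities must change at the same rate along a soliton, and we show that the resulting identity is impossible.

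Section \ref{S2} collects general facts, and Section \ref{S3} treats reductive groups. Section \ref{S4} contains the reduction to four cases. These are solved in Sections \ref{S5} and \ref{S6}.

\section{Structure of homogeneous Laplacian solitons}\label{S2}

Manifolds are connected, wedge signs are often omitted, and $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ in expressions such as $\ep^{jk}\omega_i$. Products of distinct elements of an orthonormal coframe have norm one. In an adapted orthonormal coframe,
\begin{equation}\label{std}
\vp=\ep^{123}+\sum\ep^i\omega_i,\qquad *\vp=V+\sum\ep^{jk}\omega_i,
\end{equation}
where $V=\ep^{4567}$, $\omega_1=\ep^{45}+\ep^{67}$, $\omega_2=\ep^{46}-\ep^{57}$ and $\omega_3=-\ep^{47}-\ep^{56}$. We use the following standard facts.
\begin{itemize}
\item[(G1)] $(\iota_v\vp)^2\vp=6|v|^2\,\mathrm{vol}$. Hence $\iota_v\vp$ has kernel $\RR v$ if $v\ne0$.
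\item[(G2)] A subspace $T$ with $\vp|_T=0$ has dimension at most $4$. If $\dim T=4$, the map $v\mapsto\iota_v\vp|_T$ identifies $\RR^7/T$ with a space of $2$-forms on which the wedge product is definite. The group $G_2$ is transitive on those $T$ of dimension $3$.
\item[(G3)] The stabilizer in $\g_2$ of two independent vectors is $\su(2)$, acting on $\RR^7=\RR^3\oplus\CC^2$, and $\vp|_{\CC^2}=0$. In particular no element of $\g_2$ has rank $2$.
\item[(G4)] $a\ep^{123}+\sum\ep^i\omega_i$ is a $G_2$-structure if and only if $a>0$.
\end{itemize}

If $d\vp=0$, the torsion $2$-form $\tau$ satisfies $d{*\vp}=\tau\wedge\vp=-{*\tau}$ and $\Delta\vp=d\tau$. It is orthogonal to every $\iota_v\vp$. If $\beta$ is anti-self-dual in $\ep^4,\dots,\ep^7$, then
\begin{equation}\label{rule}
\begin{gathered}
d{*\vp}=\ep^{123}\Big(\beta+\sum m_i\omega_i\Big)-2\sum m_i\ep^iV\\
\Longrightarrow\quad \tau=\beta+\sum m_i(2\ep^{jk}-\omega_i).
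\end{gathered}
\end{equation}
Along the Laplacian flow one has \cite{Br,LW}
\begin{equation}\label{gdot}
\dot g(v,v)=-2\Ric(v,v)-\tfrac13|\tau|^2|v|^2+|\iota_v\tau|^2,\qquad
(\mathrm{vol})^{\cdot}=\tfrac13|\tau|^2\,\mathrm{vol}.
\end{equation}

From now on $(M,\vp)$ is simply connected and homogeneous, and $d\vp=0$. Let $\au$ be the Lie algebra of vector fields preserving $\vp$. If $\g\subset\au$ is a transitive subalgebra with isotropy $\h$, then $\ad\h$ preserves an inner product on $\g$, and $\h$ acts faithfully on $\g/\h$ as a subalgebra of $\g_2$. On $\g$-invariant forms the flow is an ordinary differential equation.

A derivation of $\g$ preserving $\h$ induces a complete vector field on $M$. Hence \eqref{sol} holds whenever $d\tau-\lambda\vp$ is obtained by applying such a derivation to $\vp$. The following converse is essentially known; compare \cite{J,L1}.

\begin{lemma}\label{self}
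If \eqref{sol} holds, then $X$ is complete and normalizes $\au$. For every transitive $\g\subset\au$, the $\g$-invariant flow starting at $\vp$ is $(1+\frac23\lambda t)^{3/2}F_t^*\vp$, where $F_t$ belongs to the flow of $X$. If $\tau\neq0$, then $|\tau|^{-2}$ is proportional to $1+\frac23\lambda t$, and $|d\tau|^2/|\tau|^4$ is constant.
\end{lemma}

\begin{proof}
For $Y\in\au$ we have $\mathcal L_{[Y,X]}\vp=\mathcal L_Y(\Delta\vp-\lambda\vp)=0$, so $X$ normalizes $\au$. After subtracting an element of $\au$, the field $X$ vanishes at a point. It then equals the field induced by the derivation $\ad X$, since the difference is invariant and has a zero. So all fields in $\RR X+\au$ come from a Lie group action and are complete. The self-similar solution generated by $X$ is $\au$-invariant, and is therefore the solution of the ordinary differential equation.
\end{proof}

If $\tau=0$, then $M$ is Ricci-flat and hence is flat $\RR^7$ \cite{AK}. We assume $\tau\ne0$. By Lemma \ref{self}, $\lambda$ is then determined by $\vp$.

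\section{Reductive transitive group}\label{S3}

\begin{theorem}[\cite{PR1,PR2}]\label{PR}
A simply connected manifold with a closed non-parallel $G_2$-structure and a transitive reductive group of automorphisms is a twistor product. Non-parallel twistor products exist for both choices of $O$.
\end{theorem}

\begin{proposition}\label{tw}
Every twistor product is an expanding soliton diffeomorphic to $S^2\times\RR^5$.
\end{proposition}

\begin{proof}
The space $O$ is an $S^2$-bundle over $\RR^4$, so $\tau\ne0$. The isotropy contains a maximal torus of $\mathrm{SU}(3)$. Thus $\tau$ is a form on $O$, and the invariant $3$-forms on $O$ are spanned by $\operatorname{Re}\Psi$ and $\operatorname{Im}\Psi$. The latter is not closed, because $\tau\ne0$. Hence $d\tau=\lambda\operatorname{Re}\Psi$, where $4\lambda=\langle d\tau,\vp\rangle=|\tau|^2>0$. This is \eqref{sol} with $X=-\lambda z\,\partial_z$.
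\end{proof}

\section{Non-reductive transitive group}\label{S4}

Let $e^1,e^2,e^3$ be a basis of $\su(2)^*$ with $de^i=-e^{jk}$, and let $\un(1)=\RR e_3$. Suppose that a Lie algebra $\rd_0$ acts on $\RR^3$ by scalars. On $(\rd_0\oplus\su(2))\ltimes\RR^3$ we then have
\begin{equation}\label{df}
df^i=e^0f^i-e^jf^k+e^kf^j,
\end{equation}
with $e^0\in\rd_0^*$ closed. Put $\theta_1=e^2$, $\theta_2=-e^1$ and
\[
P=\theta_1f^1+\theta_2f^2,\qquad P'=\theta_1f^2-\theta_2f^1.
\]
The $\un(1)$-invariant $2$-forms in $\theta_1,\theta_2,f^1,f^2$ are spanned by $e^{12},f^{12},P,P'$. We have $de^{12}=0$ and
\begin{equation}\label{dP}
\begin{aligned}
df^3&=e^0f^3+P,& dP&=e^0P,\\
df^{12}&=2e^0f^{12}+f^3P',& dP'&=e^0P'+2e^{12}f^3.
\end{aligned}
\end{equation}
When $\su(2)$ acts on $\HH$ by left multiplication, we write $\Lambda^2\HH^*=\Lambda_+\oplus\Lambda_-$. Here $\Lambda_+$ is the adjoint module and $\Lambda_-$ is trivial.

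\begin{proposition}\label{red}
Suppose that $M$ is not diffeomorphic to $\RR^7$ and is not a twistor product. Then $\au$ has a transitive subalgebra $\g$ of one of these types:
\begin{itemize}
\item[(A)] $\g=\sll_2(\CC)\oplus\aff(\RR)$, $\h=\un(1)$;
\item[(B)] $\g=(\RR\oplus\su(2))\ltimes\HH$, $\h=\un(1)$, where $\RR$ acts through right multiplication by a quaternion with non-zero real part;
\item[(C)] $\g=(\rd_0\oplus\su(2))\ltimes\RR^3$, $\h=\un(1)$, with $\dim\rd_0=2$ and $e^0\ne0$;
\item[(D)] $\g=(\RR\oplus\su(2))\ltimes\RR^3$, $\h=0$, with $e^0\ne0$.
\end{itemize}
\end{proposition}

To prove this, choose a transitive $\g$ of least dimension. It is not reductive, by Theorem \ref{PR}. Moreover $\h\subset[\g,\g]$, since otherwise an ideal of codimension one would be transitive.

Let $\rd$ be the radical. A completely reducible algebra of derivations preserves a Levi factor \cite{M}, so we may choose a Levi factor $\lv$ normalized by $\h$. Write $Z\in\h$ as $Z_\lv+Z_\rd$. Then $Z_\rd\in[\g,\rd]$ commutes with $\lv$. Both $\ad Z$ and $\ad Z_\lv$ are semisimple, while $\ad Z_\rd$ is nilpotent, so $Z_\rd$ is central. Consequently $\h\cap\rd=0$, and $\h\subset\lv$ unless $[\g,\rd]$ contains a non-zero central element.

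Let $d$ be the codimension of the projection of $\h$ in $\lv$. Then $d=7-\dim\rd\le5$. The projection $\h_i$ of $\h$ to a simple ideal $\lv_i$ is not maximal compactly embedded. Otherwise we could replace $\lv_i$ by an Iwasawa complement of $\h_i$, which is zero if $\lv_i$ is compact. The pairs $(\lv_i,\h_i)$ of codimension at most $4$ are therefore
\[
(\su(2),\un(1)),\quad(\su(2),0),\quad(\sll_2(\RR),0),\quad
(\mathfrak{so}(5),\mathfrak{so}(4)),\quad(\su(3),\un(2)).
\]
The sum of the codimensions is at most $d$. If $\lv$ is $0$ or $\sll_2(\RR)$, then $\h=0$ and $M$ is diffeomorphic to $\RR^7$. We go through the remaining cases.

\subsection{$d=5$}
If $\lv$ acts non-trivially on $\rd$, then $\lv=\sll_2(\RR)\oplus\su(2)$ and $\h$ contains an element of rank $2$, contradicting (G3). Thus $\g=\lv\oplus\aff(\RR)$ and $0\neq\h\subset\lv$. By (G3), $\h$ is $\un(1)$ or $\su(2)$.

The restrictions to $\lv$ of the forms $\iota_Z\vp$, $Z\in\aff(\RR)$, are closed. By (G2) they span a plane containing no form of rank $2$. Closed invariant $2$-forms on $\lv/\h$ correspond, through the Killing form, to elements of the centralizer of $\h$ in $\lv$. This centralizer has dimension $2$ if $\h=\un(1)$, and $1$ if $\h=\su(2)$. Hence $\h=\un(1)$ and $\dim\lv=6$. If $\lv$ were not simple, the centralizer would meet a simple ideal and give a form of rank $2$. So we are in case (A).

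\subsection{$d=4$}
Here $\lv$ is $\mathfrak{so}(5)$, $\su(3)$ or $\su(2)\oplus\su(2)$, and $\dim\rd=3$. Some simple ideal acts trivially on $\rd$, and its isotropy gives an element of rank $2$. This contradicts (G3).

\subsection{$d=3$}
Now $\lv=\su(2)$ and $\h=0$. The exclusions below are contained in \cite{FR1}; we give short proofs.

Suppose first that $\g=\su(2)\oplus\rd$. Closedness gives
\[
\vp=c\,e^{123}+\sum(e^{jk}\nu_i+e^id\nu_i)+\vp|_\rd,\qquad\nu_i\in\rd^*,
\]
and therefore
\[
\sum(\iota_{e_i}\vp)^2\vp=e^{123}\Big(3c\sum(d\nu_i)^2-6\,d(\nu_1\nu_2\nu_3)\Big).
\]
By (G1), $\rd$ has a non-zero exact $4$-form, so it is not unimodular. Take $0\ne Z\in\rd$ killed by all $\nu_i$. By (G1), the forms $\iota_Zd\nu_i$ are independent. Hence $\n=[\rd,\rd]$ is a $3$-dimensional nilpotent ideal, and closedness gives $\vp|_\n=0$. Let $Y\ne0$ be central in $\n$. For all $Y'\in\n$, the form $\vp(Y,Y',\cdot)$ vanishes on the hyperplane $\su(2)\oplus\n$. It is thus zero for some $Y'\notin\RR Y$, contradicting (G1).

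Next let $\rd=\HH$. The restriction of a closed $3$-form to an abelian ideal is $\g$-invariant, so $\vp|_\HH=0$. The map $U\mapsto\iota_U\vp|_\HH$ is a cocycle of $\su(2)$, so it equals $U\cdot\beta$ for some $\beta\in\Lambda_+$. It has a kernel, contradicting (G2).

In the remaining case $\rd=\RR\ltimes\RR^3$. If $e^0=0$, contraction of $\vp$ with a central element gives a symplectic form on $\su(2)\ltimes\RR^3$. This is impossible, as this algebra is unimodular and has $H^2=0$. So we are in case (D).

\subsection{$d=2$}
Now $\lv=\su(2)$ and $\dim\rd=5$. By (G3), $\rd=\w\oplus\rd_0$, where $\w$ is a non-trivial irreducible module and $\rd_0$ centralizes $\lv$.

If $\dim\w=5$, then $\w$ is an abelian ideal without invariant $3$-forms. So $\vp|_\w=0$, contradicting (G2).

If $\w=\RR^3$, then $\w$ is an abelian ideal on which $\rd_0$ acts by scalars, and $\h=\un(1)$. Suppose $e^0=0$. Then the forms $\iota_Z\vp$, $Z\in\rd_0$, restrict to closed forms on $\su(2)\ltimes\w$. By \eqref{dP} these lie in the span of $e^{12}$ and $P$, contradicting (G2). So we are in case (C).

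Let $\w=\HH$, and suppose $[\w,\w]\ne0$. Then $\rd$ is a Heisenberg algebra with centre $\rd_0=\RR Z$. Write $\vp=\zeta\omega+\psi$, where $\zeta$ is invariant, $\zeta(Z)=1$ and $\omega=\iota_Z\vp$. The forms $\omega,\psi,d\zeta$ are invariant forms on $(\su(2)\ltimes\HH)/\un(1)$, whose invariant cohomology is $H^*(S^2)\otimes(\Lambda\HH^*)^{\su(2)}$. Thus
\[
[\omega]=a\,e^{12}+\beta,\qquad[d\zeta]=a'e^{12}+\beta',\qquad\beta,\beta'\in\Lambda_-.
\]
Here $\beta'\ne0$, and $a,\beta\ne0$ because $\omega$ is symplectic. Since $d\zeta\wedge\omega=-d\psi$, we get $a\beta'+a'\beta=0$ and $\beta\wedge\beta'=0$. This is impossible, because $\Lambda_-$ is definite.

Hence $\w$ is an abelian ideal, $\vp|_\w=0$ and $\h=\un(1)$. A generator $Z$ of $\rd_0$ acts through right multiplication by a quaternion. If this quaternion is imaginary, closedness shows that the $\Lambda_+$-part of $\iota_Z\vp|_\w$ is $\su(2)$-invariant, hence zero. On the other hand $\iota_{e_1}\vp|_\w\in\Lambda_+$ by $\h$-invariance. This contradicts (G2), so we are in case (B). Proposition \ref{red} is proved.

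\subsection{The soliton vector field}

\begin{lemma}\label{field}
Let $\vp$ be a soliton as in Proposition \ref{red}, of type {\rm(B)} or {\rm(D)}, and let $\w$ be $\HH$ or $\RR^3$ respectively. Then $X$ can be chosen to commute with $\su(2)$ and to normalize $\w$.
\end{lemma}

\begin{proof}
Let $\n$ be the nilradical of $\au$ and $\mathfrak k$ its isotropy algebra. Then $\n\cap\mathfrak k=0$.

Suppose that $\w$ is not contained in the radical of $\au$. Then $\su(2)\ltimes\w$ embeds in a non-compact simple quotient $\s$ of $\au$. None of $\sll_2(\CC)$, $\sll_3(\RR)$, $\su(2,1)$ contains it, as their decompositions under $\su(2)$ show. So $\dim\s>8$, and the symmetric space of $\s$ has dimension at least $4$. Hence $\dim\n\le3$, and the corresponding Levi ideal acts trivially on $\n$. Thus $\au=\s\oplus\au'$, where $\au'$ is not reductive.

A Lie algebra with a compactly embedded subalgebra of codimension at most one is reductive. So the orbits of $\s$ have codimension at least $2$. The algebra $\s\cap\mathfrak k$ acts trivially on their normal space, and (G3) gives $\dim\s\le5+3$, a contradiction.

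It follows that $\w=[\su(2),\w]\subset\n$. Since $\su(2)$ has no fixed point on $M$, the Levi--Malcev theorem gives $\su(2)\not\subset\mathfrak k+\n$. Therefore $\dim\n\le5$ and $\w=[\su(2),\n]$. By Whitehead's lemma we may add an element of $\au$ to $X$ so that $[X,\su(2)]=0$. The derivation $\ad X$ preserves $\n$, so it then preserves $\w$.
\end{proof}

\section{Non-trivial isotropy}\label{S5}

\subsection{Type (A)}
We show that there are no solitons. On $\sll_2(\CC)$ take complex forms with
\[
dU_\pm=\pm(\eta+i\eta')U_\pm,\qquad d(\eta+i\eta')=U_+U_-,
\]
where $\eta,U_\pm$ vanish on $\h$. On $\aff(\RR)$ let $de^7=e^{07}$. A closed invariant $3$-form can be written as
\[
\vp=a\,d(e^7\eta)+e^0(a'd\eta+b\,d\eta')+\eta\,(b'd\eta'+ic_+U_+\bar U_++ic_-U_-\bar U_-).
\]
By (G2), $c_+c_->0$. So there is an adapted coframe in which $\omega_1,\omega_2,\omega_3$ are multiples of $ic_+U_+\bar U_++ic_-U_-\bar U_-$, $d\eta'$ and $d\eta$. Let $\beta$ be obtained from $\omega_1$ by changing the sign of $c_-$. Then $d\omega_2=d\omega_3=0$ and
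\begin{gather*}
d\ep^1=p\,\omega_3,\qquad d\ep^2=q\,\omega_3,\qquad d\ep^3=(q\ep^1-p\ep^2)\ep^3,\\
d\omega_1=m\ep^1\beta,\qquad d\beta=m\ep^1\omega_1,
\end{gather*}
with $p,m\ne0$. By \eqref{rule},
\begin{align*}
\tau&=q(2\ep^{23}-\omega_1)-p(2\ep^{31}-\omega_2)+m\beta,\\
d\tau&=2(p^2+q^2)\,\ep^3(\ep^{12}+\omega_3)-qm\,\ep^1\beta+m^2\ep^1\omega_1.
\end{align*}
The first two terms of $d\tau$ come from derivations, which rescale $\ep^3$ and $U_\pm$ respectively. They do not change $p,q,m$. The last term rescales $\ep^1,\ep^2,\ep^3,\omega_i$ at the rates $\frac23m^2,-\frac13m^2,-\frac13m^2,\frac13m^2$. Hence
\[
\dot p=\tfrac13m^2p,\qquad\dot q=-\tfrac23m^2q,\qquad\dot m=-\tfrac23m^3.
\]
With $u=1+\frac43m_0^2t$ we get $|\tau|^2=6p_0^2u^{1/2}+(6q_0^2+2m_0^2)u^{-1}$. This is incompatible with Lemma \ref{self}.

\subsection{Type (B)}
These structures are semi-flat coassociative fibrations; compare \cite{Bg}. Choose a basis $\alpha_1,\alpha_2,\alpha_3$ of $\Lambda_+$, of the same form as $\omega_1,\omega_2,\omega_3$ in \eqref{std}, and normalize $e^0$ so that
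\[
d\alpha_i=2e^0\alpha_i-e^j\alpha_k+e^k\alpha_j,\qquad
d\beta=e^0\wedge T\beta\quad(\beta\in\Lambda_-).
\]
Here $T=2+\Omega$ with $\Omega$ skew-symmetric, and every such $\Omega$ occurs. Define $\|\beta\|$ by $\beta^2=-\|\beta\|^2\alpha_1^2$.

The element $-1\in\exp\h$ kills forms of odd degree in $\HH^*$. On forms of degree two in $\HH^*$, $\ad e_0$ is invertible, so the closed ones are exact by Cartan's formula. Thus, up to sign, the closed invariant $G_2$-structures are
\[
\vp=d(A\alpha_3+\beta)+Ce^{012},\qquad A,C>0,\qquad
\kappa^2:=4-\|T\beta\|^2/A^2>0 .
\]
Define $R,l>0$ by $l=\kappa R$ and $lR^2=C$. An adapted coframe has
\[
(\ep^1,\ep^2,\ep^3)=(le^0,R\theta_1,R\theta_2),\qquad
(\omega_1,\omega_2,\omega_3)=\Big(\frac{2A\alpha_3+T\beta}{l},\frac{A\alpha_1}{R},\frac{A\alpha_2}{R}\Big).
\]
We compute
\[
d{*\vp}=\frac4l\,\ep^1V+\ep^{123}\Big(\frac{4A\alpha_3+T^2\beta}{l^2}-\frac{2A\alpha_3}{R^2}\Big),
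\]
and \eqref{rule} gives
\[
\tau=-\frac4l\,\ep^{23}+\frac1{l^2}\Big((12-2\kappa^2)A\alpha_3+(12+8\Omega+\Omega^2)\beta\Big).
\]
Since $d\ep^{23}=0$, the flow is
\begin{equation}\label{odeB}
\dot C=0,\qquad(\beta/A)^{\cdot}=l^{-2}(2\kappa^2+8\Omega+\Omega^2)(\beta/A).
\end{equation}

Suppose that $\vp$ is a soliton and not a twistor product. By Lemma \ref{field}, $F_t$ permutes the orbits of $\HH$. It also preserves $e^0$, which is a multiple of the logarithmic derivative of their volume. The orbit space is $\RR\times S^2$, with metric $l^2(e^0)^2+R^2g_{S^2}$. So $l$ and $R$ scale by the same factor. Since $C$ is constant, $\lambda=0$, and $l,\kappa$ are constant.

Hence $\|T\beta\|/A$ is constant. By \eqref{odeB}, its square is a sum of exponentials with non-negative coefficients, one for each eigenspace of $\Omega^2$. This forces $\Omega^2\beta=-2\kappa^2\beta$. If $\beta=0$, the form $\vp$ does not depend on $\Omega$. After rescaling $\HH$ and $\vp$, and choosing a suitable orthonormal pair $\beta_1,\beta_2\in\Lambda_-$, we obtain in either case
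\begin{equation}\label{famB}
\begin{gathered}
\vp=d\Big(\alpha_3+\sqrt{\tfrac{4-\kappa^2}{4+2\kappa^2}}\;\beta_1\Big)+e^{012},\qquad0<\kappa\le2,\\
d\beta_1=e^0(2\beta_1+\sqrt2\,\kappa\beta_2),\qquad d\beta_2=e^0(2\beta_2-\sqrt2\,\kappa\beta_1).
\end{gathered}
\end{equation}
Conversely, for these forms
\[
l^2d\tau=(12-2\kappa^2)\,d(\alpha_3+\beta)+8\,d(\Omega\beta).
\]
The right side comes from a derivation that multiplies $\HH$ on the right by a quaternion commuting with $\ad e_0$. So they are steady solitons.

\subsection{Type (C)}
Complete $e^0$ to a basis of $\rd_0^*$ with $de^7=\mu e^{07}$. By \eqref{dP}, the closed invariant $3$-forms are
\[
\vp=A\,df^{12}+A'dP'+e^0(DP+Ee^{12})+e^7\big(BP+B(1+\mu)e^0f^3+c\,e^{12}\big),
\]
where $\mu c=0$. For a $G_2$-structure $A,B\ne0$ by (G2), and we may assume $A,B>0$. The automorphism
\[
(f^1,f^2,f^3)\mapsto(f^1-a\theta_1,\;f^2-a\theta_2,\;f^3+ae^0)
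\]
lets us arrange $A'=0$. The automorphism $e^7\mapsto e^7+ae^0$ lets us arrange $BD=Ac$. Put $\tilde f^1=f^1+\frac c{2B}\theta_2$ and $\tilde f^2=f^2-\frac c{2B}\theta_1$. Then
\[
\begin{split}
\vp={}&B(1+\mu)e^0f^3e^7+e^0(2A\tilde f^{12}+\tilde Ee^{12})\\
&+Af^3(\theta_1\tilde f^2-\theta_2\tilde f^1)+Be^7(\theta_1\tilde f^1+\theta_2\tilde f^2)
\end{split}
\]
for a constant $\tilde E$. By (G2) and (G4), this is a $G_2$-structure exactly when $\tilde E<0$ and $\mu>-1$.

After rescaling $\vp$, there is an adapted coframe in which $\ep^1=e^0$, the forms $\ep^2,\ep^3$ are multiples of $f^3,e^7$, and $(\ep^4,\dots,\ep^7)$ are multiples of $(\tilde f^1,\tilde f^2,\theta_2,\theta_1)$. Set $v=\ep^{45}$ and $u=-\ep^{67}$, so that $\omega_1=v-u$. Then $d\ep^1=du=0$ and
\begin{align*}
d\ep^2&=\ep^{12}+(1+\mu)(\omega_3-2yu),& d\ep^3&=\mu\ep^{13},\\
dv&=2\ep^1v+2\ep^2\omega_2-y\ep^1\omega_3,& d\omega_2&=\ep^1\omega_2+4\ep^2u,\\
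d\omega_3&=\ep^1(\omega_3-2yu).
\end{align*}
The constant $y$ is a non-zero multiple of $c$, so $\mu y=0$. From \eqref{rule},
\[
\tau=3(u+v)+\mu(2\ep^{23}-\omega_1)-y(2\ep^{12}-\omega_3).
\]

If $y=0$, then up to automorphisms and scaling
\begin{equation}\label{famC}
\vp=df^{12}+e^7\big(P+(1+\mu)e^0f^3\big)-e^{012},\qquad de^7=\mu e^{07},\quad\mu>-1.
\end{equation}
In the adapted coframe,
\begin{align*}
\vp&=\tfrac12dv+\ep^3(\ep^{12}+\omega_3)-\ep^1u,\\
d\tau&=(3-\mu)\,dv+2\mu(1+\mu)\,\ep^3(\ep^{12}+\omega_3).
\end{align*}
The derivations that rescale $\RR^3$ and $e^7$ scale the first two terms of $\vp$ independently and fix the third. So \eqref{famC} is a steady soliton. The quotient
\[
\frac{|d\tau|^2}{|\tau|^4}=\frac{(3-\mu)^2+\mu^2(1+\mu)^2}{3(3+\mu^2)^2}
\]
shows that this family contains a continuum of inequivalent solitons.

If $y\ne0$, then $\mu=0$ and
\[
d\tau=6\vp-6\ep^3(\ep^{12}+\omega_3)+6(1-y^2)\ep^1u.
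\]
The first two terms come from scaling and from a derivation. Multiplying the term $-\ep^1u$ of $\vp$ by $q>0$ replaces $y$ by $y/\sqrt q$. Hence $\dot y=3y(1-y^2)$ in the present normalization. Since $|d\tau|^2/|\tau|^4=(3+y^4)/(3+y^2)^2$, Lemma \ref{self} forces a soliton to have $y=\pm1$.

These two structures are twistor products. Indeed, the subgroup $(\RR\times\mathrm{SO}(3))\ltimes\RR^3$ of $\mathrm{SO}_0(4,1)$ is transitive on $\mathrm{SO}_0(4,1)/\mathrm U(2)$. So the corresponding twistor product is of type (C) with $\mu=0$. It is expanding by Proposition \ref{tw}, and hence has $y=\pm1$. Changing the signs of $e^1,e^3,f^2,e^7$ and of $\vp$ exchanges the two values.

\section{The similarity group}\label{S6}

\begin{theorem}\label{sim}
There is no Laplacian soliton of type {\rm(D)}.
\end{theorem}

Here $M$ is diffeomorphic to $S^3\times\RR^4$. Let $\w=\RR^3$, and let $e_0,\dots,e_3,f_1,f_2,f_3$ be the basis dual to the one in \eqref{df}. Since $\ad e_0=-1$ on $\w$, Cartan's formula shows that each component of $\vp$ of positive degree in the $f^i$ is exact. In particular $\vp|_\w=0$.

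\subsection{Structure equations}
By (G2) there is an orthonormal coframe $x^i,w,y^i$, with $x^i$ and $w$ vanishing on $\w$, such that
\[
\vp=x^{123}-\sum x^i(wy^i+Y_i),\qquad *\vp=wy^{123}-\sum X_i(wy^i+Y_i).
\]
Here $X_i=x^{jk}$ and $Y_i=y^{jk}$. A coframe of this kind is used for torus actions in \cite{MS}. We identify $\w$ with Euclidean $\RR^3$ through $y$, write $\ep_1,\ep_2,\ep_3$ for the standard basis, and identify a vector $a$ with the form $a\cdot x$. Write
\[
dy=\Gamma\wedge y+\Phi,\qquad\Phi=w\wedge Kx+NX,\qquad dw=w\wedge\rho+c\cdot X,
\]
where $\Gamma$ is a matrix of $1$-forms vanishing on $\w$, $K,N$ are matrices and $\rho,c$ are vectors. Then $d\Gamma=\Gamma\wedge\Gamma$ and $d\Phi=\Gamma\wedge\Phi$. Put
\[
t=\tr\Gamma=3e^0,\qquad S=\tfrac12(\Gamma+\Gamma^T)=S_0w+\sum S_kx^k,\qquad\delta=\sum S_k\ep_k.
\]

The component of $\vp$ of degree two in the $f^i$ has a primitive of the same degree. Denote its restriction to $\w$ by $-\nu\cdot Y$. Then
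\[
x=(t-\Gamma)\nu,\qquad dx=(\Gamma-t)\wedge x.
\]
After an inner automorphism, $\nu$ is a positive multiple of $f_3$. Let $a_1,a_2$ be the same multiples of $f_1,f_2$. We get
\[
x(e_0)=2\nu,\qquad x(e_1)=-a_2,\qquad x(e_2)=a_1,\qquad x(e_3)=0.
\]
So $t$ has no $w$-component, and $t\cdot\nu=\frac32$.

Let $E$ be the positive symmetric matrix for which $a_1,a_2,\nu$ is orthonormal, so that $t=\frac32E\nu$. Set $\ell=w(e_3)$ and $J=\Gamma(e_3)$. Thus $Ja_1=-a_2$, $Ja_2=a_1$ and $J\nu=0$. Set $\Sigma=J+J^T$, and define $\gamma$ by $e^3=w/\ell+\gamma\cdot x$. On the vector with $x=\xi$ and $w=0$, equation \eqref{df} reads
\[
\Gamma(\xi)=\tfrac13\,t\cdot\xi+\nu(E\xi)^T-\xi(E\nu)^T+(\gamma\cdot\xi)J.
\]
It follows that $dx=e^3\wedge Jx$ and $dw=-\ell\,(e^{12}+e^3\wedge\gamma\cdot Jx)$. Therefore
\begin{equation}\label{data}
S_0=\frac{\Sigma}{2\ell},\qquad\rho=-J^T\gamma,\qquad2\delta=(\tr E)\nu-2E\nu+\Sigma\gamma.
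\end{equation}
In particular $\rho\cdot\nu=0$. Also $c\cdot(a_1\times a_2)=-\ell\,(1+(\gamma\cdot a_1)^2+(\gamma\cdot a_2)^2)$.

Every exact $3$-form $\psi$ satisfies $\psi(e_2,e_3,f_1)+\psi(e_3,e_1,f_2)=2\psi(e_0,e_3,f_3)$. Applying this to the component of $\vp$ of degree one in the $f^i$, we obtain
\begin{equation}\label{trace}
|a_1|^2+|a_2|^2=4|\nu|^2,\qquad\text{and hence}\qquad|c|\ge\frac{|\ell|}{2|\nu|^2}.
\end{equation}

\begin{lemma}\label{tors}
Let $Q$ be the symmetric part of $K$, and let $\pi=\rho-t+2\delta$. Then $\tr Q=0$ and
\begin{gather}
Q(v,v)=\det(v,Ev,\nu)+\det(v,\gamma,\Sigma v),\label{Q}\\
|K|^2=|Q|^2+2|\delta+\rho|^2,\qquad|N|^2\ge\tfrac12|c|^2,\label{KN}\\
2\langle S_0,N\rangle=2\delta\cdot(\delta+\rho)-|Q|^2.\label{bianchi}
\end{gather}
Moreover $\tau=(\rho-t)\cdot X-2\delta\cdot(wy)+\pi\cdot Y+\tau'+\tau''$. Here $\tau'$ is a combination of the $wx^i$ with norm $|c|$, and $\tau''$ is a combination of the $x^iy^j$ with norm $|2S_0-N|$.
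\end{lemma}

\begin{proof}
The terms of $d\vp=0$ that are linear in $y$ give
\[
(2S-t)\wedge x\wedge w-x\wedge dw=x\times\Phi.
\]
The part without $w$ says that the skew part of $N$ has squared norm $\frac12|c|^2$. For the rest, define $U=(2\sum S_kx^k-t)\wedge x+x\wedge\rho$. Since $\sum U_lx^l=0$, the part with $w$ says that $\tr K=0$ and $U_l=\sum_mK_{ml}X_m$.

Thus $Q(v,v)=2\sum\det(v,\ep_k,S_kv)$, which is \eqref{Q}. Contracting $U_l$ with $\ep_l$ shows that the vector with entries $K_{jk}-K_{kj}$ is $2(\delta+\rho)$. This proves \eqref{KN}.

The form $x\cdot\Phi$ is a $3$-form on the unimodular algebra $\RR\oplus\su(2)$, so it is closed. Hence
\[
0=((2S-t)\wedge x)\cdot\Phi=\big(\tr K^2+2\rho\cdot(\delta+\rho)+2\langle S_0,N\rangle\big)\,wx^{123}.
\]
Since $\tr K^2=|Q|^2-2|\delta+\rho|^2$, this is \eqref{bianchi}.

Finally, the terms of $d{*\vp}$ of degree at least two in $y$ are
\[
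(dw+t\wedge w)\,y^{123}+(2S\wedge X-w\wedge\Phi)\cdot Y.
\]
As $\tau=-{*d}{*\vp}$, they give all components of $\tau$ except $\pi\cdot Y$. That one follows from the orthogonality of $\tau$ to the forms $X_i-wy^i-Y_i$.
\end{proof}

\subsection{The soliton identity}

\begin{lemma}\label{ident}
If $\vp$ is a soliton, scaled so that $|\nu|=1$, and $s=\delta\cdot\nu$, then
\begin{equation}\label{master}
\begin{split}
16s-6={}&2|\rho|^2+10|\delta|^2+4\delta\cdot t-2|t|^2\\
&+3|Q|^2+8|S_0|^2+|N|^2+|c|^2.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the Gram determinant of $f_1,f_2,f_3$. Let $A=|(\nu\cdot Y)(f_1,f_2)|$ and $B=|\vp(e_0,e_3,f_3)|=2|\ell\,\nu\cdot f_3|$. Consider
\[
I_1=\frac{A^3}{G}=(\det E)^{-1/2},\qquad I_2=|\ell|^3,\qquad
I_3=\frac{B^2}{A}=4\ell^2|\nu|^4(\det E)^{1/2}.
\]
The expressions on the right depend only on $\vp$ and on the action of $\w$, with its $\su(2)$-invariant conformal structure. They are homogeneous of degree one in $\vp$. Lemmas \ref{self} and \ref{field} therefore give $(\log I_k)^{\cdot}=\lambda$ at time zero, for $k=1,2,3$.

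Along the flow, the restriction to $\w$ of the primitive changes by $\pi\cdot Y$. Since $t=\frac32E\nu$, this gives $(\log A)^{\cdot}=-\frac23\,t\cdot\pi$. The trace of $\Ric$ over the abelian ideal $\w$ is $-|t|^2+\frac12|\Phi|^2$. So by \eqref{gdot},
\[
(\log G)^{\cdot}=2|t|^2-|K|^2-|N|^2+|\pi|^2-|\rho-t|^2-|c|^2 .
\]
Using \eqref{KN}, the equation for $I_1$ becomes
\begin{equation}\label{e1}
\lambda=2|\rho|^2-2|\delta|^2-2\rho\cdot t+|Q|^2+|N|^2+|c|^2.
\end{equation}

The volume form is a constant multiple of $A^{3/2}I_1^{1/2}I_2^{1/3}\,e^{0123}f^{123}$. By \eqref{gdot}, we get $\frac52\lambda=|\tau|^2+3\,t\cdot\pi$, that is,
\begin{equation}\label{e2}
\begin{split}
\tfrac52\lambda={}&2|\rho|^2-\rho\cdot t-|t|^2+8|\delta|^2+4\delta\cdot\rho+2\delta\cdot t\\
&+|c|^2+|2S_0-N|^2.
\end{split}
\end{equation}

To treat $I_3$, let $\xi\in\g$ have $x(\xi)=-\pi$ and $w(\xi)=y(\xi)=0$. The form $\hat\tau=\tau-\iota_\xi\vp$ vanishes on $\w$, and its $wy$-coefficient is $b=t-\rho-4\delta$. The variations $d\hat\tau$ and $d\tau$ differ by an inner derivation, so they have the same effect on $I_3$. The variation $d\hat\tau$ fixes $A$ and the axis $\RR f_3$. It changes $\vp(e_0,e_3,f_3)=-2\ell\,\nu\cdot f_3$ by $\hat\tau(e_3,f_3)=\ell\,b\cdot f_3$. Hence
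\begin{equation}\label{e3}
\lambda=-b\cdot\nu=4s-\tfrac32.
\end{equation}
Subtracting \eqref{e1} from twice \eqref{e2}, and using \eqref{bianchi} and \eqref{e3}, we obtain \eqref{master}.
\end{proof}

\subsection{Proof of Theorem \ref{sim}}
We show that \eqref{master} cannot hold. Write $E\nu=\nu+h$, with $h\perp\nu$. Choose an orthonormal basis with third vector $\nu$ in which
\[
E=(\nu+h)(\nu+h)^T+\operatorname{diag}(p_1,p_2,0),\qquad0<p_1\le p_2.
\]
Put $k=\sqrt{p_2/p_1}$ and $\sigma=k-1/k$. Reversing one basis vector only changes the sign of \eqref{Q}, so we may assume
\[
J=\begin{pmatrix}0&-k&0\\1/k&0&0\\-h_2/k&kh_1&0\end{pmatrix}.
\]
The first relation in \eqref{trace} becomes
\begin{equation}\label{p}
\frac{1+h_1^2}{p_1}+\frac{1+h_2^2}{p_2}=4.
\end{equation}
In particular $p_2\ge\frac12$. Let $\delta^\perp=\delta-s\nu$, and define the plane vectors
\[
\zeta=2\delta^\perp+\tfrac32h,\qquad z=\zeta+\rho,\qquad
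m=(-k\gamma_2,\gamma_1/k),\qquad n=\gamma_3(h_2/k,-kh_1).
\]
From \eqref{data} and \eqref{Q} we find $m=z+\frac12h$ and
\begin{align}
2s&=|h|^2+p_1+p_2-1-h\cdot m,\label{r1}\\
(-Q_{23},Q_{13})&=\delta^\perp+\tfrac32h+n,\label{r2}\\
Q_{11}&=h_1h_2+h_2m_1/k^2+\sigma\gamma_3,\label{r3}\\
s+Q_{12}&=p_2+h_2^2-\tfrac12-h_1m_1.\label{r4}
\end{align}
Set $T=\sqrt3\,|\Sigma|$, so that $T^2=6(\sigma^2+k^2h_1^2+h_2^2/k^2)$. By \eqref{data}, \eqref{trace} and \eqref{KN},
\[
8|S_0|^2+|N|^2+|c|^2\ge\frac{2|\Sigma|^2}{\ell^2}+\frac{3\ell^2}{8}\ge T.
\]
Since $Q$ is traceless, $\sum Q_{ii}^2\ge\frac32Q_{11}^2$. Inserting these bounds and \eqref{r2} in \eqref{master} gives
\begin{equation}\label{ineq}
\begin{split}
10s-10s^2-\tfrac32\ge{}&T+2|\rho|^2+4|\zeta|^2+6\,\zeta\cdot n+6|n|^2\\
&+9\,h\cdot n+\tfrac92Q_{11}^2+6Q_{12}^2.
\end{split}
\end{equation}
The quadratic form in $\zeta$ and $n$ is positive definite. We estimate $h\cdot n$ in two ways.

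\smallskip
\emph{Step 1: $T<2.41$.} Since $h\cdot n=-\sigma\gamma_3h_1h_2$, relations \eqref{r3} and \eqref{r4} give
\begin{align*}
h\cdot n&=h_1h_2(h_1h_2-Q_{11})+k^{-2}h_2^2\big(h_2^2+p_2-\tfrac12-s-Q_{12}\big)\\
&\ge-\tfrac14Q_{11}^2-\tfrac14(s+Q_{12})^2.
\end{align*}
Also $6Q_{12}^2-\frac94(s+Q_{12})^2\ge-\frac{18}5s^2$. So \eqref{ineq} yields
\[
T\le10s-\tfrac{32}5s^2-\tfrac32\le\tfrac{77}{32}<2.41.
\]

\smallskip
\emph{Step 2: $T<1.05$.} We also have $h\cdot n=\sigma(h_2/k)n_2$, so
\begin{equation}\label{hn}
9\,|h\cdot n|\le\tfrac34T^2|n|.
\end{equation}
The left side of \eqref{ineq} is at most $1$, and $4|\zeta|^2+6\,\zeta\cdot n+6|n|^2\ge\frac{15}4|n|^2$. Minimizing over $|n|$ gives $T-\frac3{80}T^4\le1$. This concave function of $T$ exceeds $1$ at $1.05$ and at $2.41$. Hence $T<1.05$.

\smallskip
\emph{Step 3: the contradiction.} Now $\sigma^2+|h|^2/k^2\le T^2/6<0.184$. It follows that $k^2<1.54$, $|h|^2<0.29$ and $|h|<0.54$. By \eqref{p},
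\[
p_1+p_2\le(1+|h|^2)(1+\sigma^2/4).
\]
So \eqref{r1} gives
\[
2s\le\tfrac32|h|^2+0.33\,\sigma^2+0.54\,|z|\le0.385\,T^2+0.54\,|z|\le0.41\,T+0.54\,|z|.
\]
The left side of \eqref{ineq} is therefore at most
\[
4s-0.6\le0.82\,T+1.08\,|z|-0.6.
\]
For the right side, use \eqref{hn} and $4|\zeta|^2+6\,\zeta\cdot n+6|n|^2\ge\frac74|\zeta|^2+2|n|^2$. It is at least
\[
T-\tfrac9{128}T^4+2|\rho|^2+\tfrac74|\zeta|^2\ge0.91\,T+\tfrac{14}{15}|z|^2.
\]
Since $1.08\,|z|\le\frac{14}{15}|z|^2+0.32$, the two bounds are incompatible.\qed

\subsection{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}
Let $(M,\vp)$ be a simply connected homogeneous soliton that is not diffeomorphic to $\RR^7$. If it is a twistor product, it is expanding by Proposition \ref{tw}. Otherwise Proposition \ref{red} applies. Type (A) is excluded in Section \ref{S5}, and type (D) by Theorem \ref{sim}. Types (B) and (C) give only the structures \eqref{famB} and \eqref{famC}. We showed that all of these are steady solitons. They live on homogeneous spaces $(\mathrm{SU}(2)\ltimes R)/\mathrm U(1)$, with $R$ a simply connected solvable group of dimension $5$, and such a space is diffeomorphic to $S^2\times\RR^5$.\qed

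\end{document}
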